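\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\vir}{\mathrm{vir}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Duality for the Gromov--Witten theory of gerbes}
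\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A gerbe $\cY$ with finite structure group over a Deligne--Mumford
stack $\cB$ has a dual, which is a finite \'etale cover $\hY$ of $\cB$
with a flat $\C^{\times}$-gerbe. The decomposition conjecture says
that the Gromov--Witten theory of $\cY$ is the twisted Gromov--Witten
theory of its dual. Tang and Tseng proved this for gerbes with trivial
band. We prove it for all bands, in all genera and with descendants,
when $\cB$ is smooth and proper over $\C$ and has a projective coarse
moduli space. The stack $\cY$ may itself carry a flat twist. The
method is the homotopy classification of gerbes, which allows the
gerbe on a nodal curve to be smoothed even when the stable map that
induces it cannot be.
\end{abstract}

\section*{Introduction}

Suppose that $\cB$ is a connected smooth proper Deligne--Mumford stack
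over $\C$ with a projective coarse moduli space, that $G$ is a finite
group, and that $\cY \to \cB$ is a $G$-gerbe. The band of $\cY$ is a
torsor for $\Out(G)$. This group permutes the isomorphism classes of
irreducible representations of $G$, and so the band determines a
finite \'etale cover $\hY \to \cB$. A point of $\hY$ specifies a
representation only up to isomorphism, and the representations
themselves form a flat $\C^{\times}$-gerbe $\hA$ on $\hY$. The pair
$(\hY,\hA)$ is the \emph{dual} of $\cY$.

Hellerman, Henriques, Pantev, Sharpe and Ando \cite{HHPSA} conjectured
that the conformal field theory with target $\cY$ coincides with the
theory with target $\hY$ and $B$-field $\hA$. Tang and Tseng
\cite{TT1} turned this into a conjecture about Gromov--Witten
invariants, using the twisted invariants of Pan, Ruan and Yin
\cite{PRY}. Write $\hY_{m}$ for the connected components of $\hY$, and
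$d_{m}$ for the dimension of the representations which belong to
$\hY_{m}$. The \emph{decomposition conjecture}, also called gerbe
duality, asks for an isomorphism $\Phi$ of orbifold cohomology groups
under which the genus $g$ descendant potentials satisfy
\begin{equation}\label{eq main}
F_{g}^{\cY}(\Phi\mathbf{t}) = \sum_{m}
\Bigl(\frac{d_{m}}{|G|}\Bigr)^{2-2g}
F_{g}^{\hY_{m},\hA}(\mathbf{t}_{m}).
\end{equation}

The case $\cY = BG$ is a calculation of Jarvis and Kimura \cite{JK}.
Tang and Tseng \cite{TT1} proved the conjecture when $\cB$ is the
classifying stack of a finite group, and they matched the orbifold
cohomology rings of the two sides in general. Root gerbes and other
abelian gerbes with trivial band were treated by Andreini, Jiang and
Tseng \cite{AJT1}, \cite{AJT2}, and toric gerbes of dimension one by
Johnson \cite{Jo}. The strongest earlier result known to us is the
theorem of Tang and Tseng \cite{TT2}, which establishes
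(\ref{eq main}) for gerbes with trivial band over any $\cB$ as above.
Such a gerbe is described by a cohomology class with coefficients in
the centre of $G$, and its dual is a disjoint union of copies of
$\cB$.

This paper removes the condition on the band. Theorem \ref{thm dual}
is an identity of homology classes on the moduli stack of twisted
stable maps to $\cB$, and (\ref{eq main}) follows from it for every
$G$-gerbe (Corollary \ref{cor pot}). The theorem also allows $\cY$ to
carry a flat $\C^{\times}$-gerbe $\cA$ of its own, in which case the
dual is built from projective representations. This form of
decomposition was proposed, for orbifolds with discrete torsion, by
Robbins, Sharpe and Vandermeulen \cite{RSV}. One consequence is that
the Gromov--Witten theory of any smooth proper Deligne--Mumford stack
with projective coarse space is a sum of twisted theories of effective
orbifolds (Corollary \ref{cor eff}).

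We work throughout with the algebraic virtual class, as in \cite{TT2}.
The conjecture can also be stated for symplectic orbifolds, and that
version is not proved here.

The starting point is Jardine's classification of gerbes \cite{J},
which extends work of Breen \cite{Br}. A gerbe is replaced by a cocycle
with values in a $2$-groupoid of groups, and is recovered from that
cocycle by a Grothendieck construction. No assumption on the band is
involved, and the cocycle is determined up to equivalence by a homotopy
class. We use this in two ways. First, the dual is obtained by applying
the functor of irreducible representations to the cocycle. Second, a
gerbe on a nodal twisted curve can be pulled back to a topological
smoothing of the curve, where it becomes a group extension. The lifts
of a stable map from $\cB$ to $\cY$, counted with their
scheme-theoretic multiplicities, are then exactly the splittings of
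this extension.

There are therefore two formulas to prove. Theorem \ref{thm count}
counts sections of a gerbe over a surface in terms of the dual. When
$\cA$ is trivial, this extension of the Frobenius--Mednykh formula is
essentially due to Turaev \cite{Tu}. Theorem \ref{thm push} says that
the same count computes the direct image of the virtual class. Its
proof uses a factorization through a stack of twisted curves, an idea
which comes from the treatment of trivial bands in \cite{AJT2} and
\cite{TT2}. The dual is constructed in Section 1, the two formulas
occupy Sections 2 and 3, and they are combined in Section 4.

\tableofcontents

\section{Cocycles and dual gerbes}

The group $\C^{\times}$ always has the discrete topology. An algebraic
stack is identified with its underlying topological stack whenever
topological language is used. Such a stack has a homotopy type
\cite{N}, which carries the same locally constant stacks.

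Suppose that $G$ is a group. A \emph{$G$-gerbe} $\cY$ on $\cB$ is a
gerbe which is locally equivalent to the constant sheaf $G$. Its
canonical cocycle assigns the group $\Aut(y)$ to a local object $y$,
an isomorphism of groups to an arrow $y \to y'$, and a conjugation to
a pair of parallel arrows. The gerbe is the Grothendieck construction
of this cocycle. Equivalence classes of $G$-gerbes correspond
bijectively to homotopy classes of maps $\cB \to BG_{\ast}$, where
$G_{\ast}$ is the $2$-groupoid of automorphisms of $G$ and conjugations
between them \cite[Theorem 20, Corollary 25]{J}. The space $BG_{\ast}$
classifies fibrations with fibre $BG$, and the Grothendieck
construction is the total space of the fibration. Thus a $G$-gerbe and
its sections may be treated as a fibration and its sections.

Say that $p: \cX \to \cB$ is a \emph{finite fibration} if it is a gerbe
with finite structure group over a finite covering of $\cB$. Finite
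coverings and $G$-gerbes with $G$ finite are the two cases that we
need. For a map $f: T \to \cB$, write $\Sec(f)$ for the groupoid of
lifts of $f$ to $\cX$. The description by fibrations has the following
consequences.
\begin{itemize}
\item[1)] The groupoid $\Sec(f)$ is homotopy invariant, and takes
homotopy pushouts in the variable $T$ to homotopy pullbacks.
\item[2)] Suppose that $p$ is a $G$-gerbe, and that $T$ has the
homotopy type of a connected graph with fundamental group $F$. Then the
pullback of $p$ to $T$ is $B\Pi \to BF$ for an extension
\begin{equation*}
1 \to G \to \Pi \to F \to 1.
\end{equation*}
The objects of $\Sec(f)$ are the splittings of the extension, and the
morphisms are conjugations by elements of $G$.
\end{itemize}

A \emph{flat gerbe} $\cA$ on $\cX$ is a $\C^{\times}$-gerbe whose
automorphism groups are compatibly identified with $\C^{\times}$. A
\emph{twisted local system} $W$ is a local system of finite dimensional
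vector spaces on $\cA$ on which $\C^{\times}$ acts by scalar
multiplication. A \emph{trivialization} of $\cA$ along $s: T \to \cX$
is a lift $t: T \to \cA$ of $s$. Any other trivialization has the form
$t \otimes M$ for a flat line bundle $M$ on $T$, and
$(t \otimes M)^{\ast}W \cong t^{\ast}W \otimes M$.

Suppose that $s$ is an oriented loop in $\cX$. The isomorphism classes
of trivializations along $s$ form a $\C^{\times}$-torsor, in which
tensoring with $M$ is multiplication by the holonomy of $M$. Write
$L_{s}$ for the line of functions $u$ on this torsor such that
$u(\lambda t) = \lambda u(t)$. A twisted local system $W$ has a
character $\chi_{W}(s) \in L_{s}$, whose value at $t$ is the trace of
the monodromy of $t^{\ast}W$.

If $p: \cX \to \cB$ is a finite fibration and $\gamma$ is a loop in
$\cB$, write $H_{\gamma}(\cX)$ for the vector space of families
\begin{equation*}
h(s) \in L_{s}, \qquad s \in \Sec(\gamma),
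\end{equation*}
which are compatible with the isomorphisms of $\Sec(\gamma)$.

Suppose from now on that $G$ is finite, that $\cY \to \cB$ is a
$G$-gerbe, and that $\cA$ is a flat gerbe on $\cY$. The composite
$\cA \to \cB$ is a gerbe whose structure group $\tilde{G}$ is a central
extension of $G$ by $\C^{\times}$. Say that a representation of such an
extension has \emph{weight one} if $\C^{\times}$ acts by scalar
multiplication. The groupoid of irreducible representations of weight
one is a $2$-functor of the extension: an isomorphism of extensions
induces an equivalence, and a conjugation induces a natural
isomorphism. Compose this $2$-functor with the canonical cocycle of
$\cA \to \cB$, and let $\hA \to \cB$ be the stack given by the
Grothendieck construction. Explicitly, an object of $\hA$ over
$T \to \cB$ is a twisted local system on $T \times_{\cB} \cY$ which is
irreducible on each fibre.

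The path components of the fibres of $\hA$ form a finite covering
$\hY \to \cB$. This covering is algebraic, by the Riemann existence
theorem. Schur's lemma implies that $\hA$ is a flat gerbe on $\hY$,
where we let $\lambda \in \C^{\times}$ act on a representation as the
scalar $\lambda^{-1}$. The pair $(\hY,\hA)$ is the \emph{dual} of
$(\cY,\cA)$. If $\cA$ is trivial, it is the dual of \cite{HHPSA} and
\cite{TT1}, up to the sign convention for the twist. There is a locally
constant function $\nu$ on $\hY$, whose value at a representation
$\rho$ is
\begin{equation*}
\nu_{\rho} = \dim(\rho)/|G|.
\end{equation*}

Suppose that $f: T \to \cB$ is as in 2). The pullback of $\cA$ is the
classifying space of a central extension $\tilde{\Pi}$ of $\Pi$ by
$\C^{\times}$, which is also an extension of $F$ by $\tilde{G}$. For
$w \in F$, write $\Pi_{w}$ and $\tilde{\Pi}_{w}$ for the cosets over
$w$. The symbol $\tilde{C}$ denotes an arbitrary lift to $\tilde{\Pi}$
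of an element $C \in \Pi$. Let
\begin{equation*}
V = \bigoplus_{\rho} V_{\rho}
\end{equation*}
be the sum of the irreducible representations of $\tilde{G}$ of weight
one, each taken once, and let $e_{\rho}$ be the projection onto
$V_{\rho}$. The group $F$ permutes the indices $\rho$ by conjugation,
and this action is the monodromy of $\hY$ over $T$.

\begin{lemma}\label{lem graph}
The action of $\tilde{G}$ on $V$ extends to an action of $\tilde{\Pi}$
in which $\tilde{\Pi}_{w}$ carries $V_{\rho}$ to $V_{w\rho}$. Fix such
an extension, and write
$\chi_{\rho}(X) = \tr(e_{\rho}Xe_{\rho})$ for $X \in \End(V)$. Then
\begin{align}
\sum_{C \in \Pi_{w}} \tilde{C}X\tilde{C}^{-1}
&= \sum_{\rho} \nu_{\rho}^{-1}\chi_{\rho}(X)\,e_{w\rho},
\label{eq schur1} \\
\sum_{C \in \Pi_{w}} \chi_{\rho}(\tilde{C})\,\tilde{C}^{-1}
&= \nu_{\rho}^{-1}e_{\rho} \qquad \text{if } w\rho = \rho.
\label{eq schur2}
\end{align}
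\end{lemma}

\begin{proof}
The group $F$ is free, so that $\tilde{\Pi}$ is a semidirect product
$\tilde{G} \rtimes F$. For each free generator $w$ and each $\rho$,
choose an isomorphism $V_{\rho} \to V_{w\rho}$ which intertwines the
automorphism of $\tilde{G}$ defined by $w$. These choices define the
extension.

The summands in both formulas are independent of the lifts. Schur's
orthogonality relations say that
\begin{equation*}
\sum_{k \in G} \tilde{k}X\tilde{k}^{-1}
= \sum_{\rho} \nu_{\rho}^{-1}\chi_{\rho}(X)e_{\rho},
\qquad
\sum_{k \in G} \chi_{\rho}(X\tilde{k})\,\tilde{k}^{-1}
= \nu_{\rho}^{-1}e_{\rho}Xe_{\rho}.
\end{equation*}
Fix $\tilde{C}_{0} \in \tilde{\Pi}_{w}$ and write
$\tilde{C} = \tilde{C}_{0}\tilde{k}$. Conjugating the first relation by
$\tilde{C}_{0}$ gives (\ref{eq schur1}). If $w\rho = \rho$, then
$\tilde{C}_{0}$ commutes with $e_{\rho}$. Take $X = \tilde{C}_{0}$ in
the second relation and multiply on the right by $\tilde{C}_{0}^{-1}$
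to obtain (\ref{eq schur2}).
\end{proof}

The lifts of $f$ to $\hY$ are the indices $\rho$ which are fixed by
$F$. For such an index, $V_{\rho}$ is a representation of
$\tilde{\Pi}$, and it is therefore a trivialization of $\hA$ along the
lift.

Let $\mathbb{A}$ be the quotient of the group algebra of $\tilde{\Pi}$
in which $\C^{\times}$ is identified with the scalars. It is graded by
$F$, and the summand $\mathbb{A}_{w}$ has a basis of lifts of the
elements of $\Pi_{w}$. The summand $\mathbb{A}_{1}$ is a twisted group
algebra of $G$, so that its action on $V$ identifies it with
$\bigoplus \End(V_{\rho})$. Multiplication by an element of
$\tilde{\Pi}_{w}$ then shows that
\begin{equation}\label{eq bimod}
\mathbb{A}_{w} \cong \bigoplus_{\rho} \Hom(V_{\rho},V_{w\rho}).
\end{equation}
Write $\varepsilon: \mathbb{A}_{1} \to \C$ for the coefficient of the
identity. The trace of the regular representation is $|G|\varepsilon$,
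and so
\begin{equation}\label{eq eps}
\varepsilon = \sum_{\rho} \nu_{\rho}\chi_{\rho}.
\end{equation}

Suppose that $\gamma$ is a loop in $\cB$. The space $H_{\gamma}(\hY)$
is the sum of the lines $L_{\hat{\gamma}}$, where $\hat{\gamma}$ runs
through the lifts of $\gamma$ to $\hY$. A trivialization $t$ of $\hA$
along $\hat{\gamma}$ is a twisted local system $W_{t}$ on the pullback
of $\cY$ along $\gamma$. Define
$\Phi: H_{\gamma}(\hY) \to H_{\gamma}(\cY)$ by
\begin{equation*}
\Phi(v)(s) = \nu\, v(t)\, \chi_{W_{t}}(s),
\qquad v \in L_{\hat{\gamma}},\ s \in \Sec(\gamma).
\end{equation*}
Replacing $t$ by $t \otimes M$ multiplies $v(t)$ by the holonomy of $M$
and replaces $W_{t}$ by $W_{t} \otimes M^{-1}$. The map $\Phi$ is
therefore independent of $t$, and it is compatible with homotopies of
$\gamma$.

\begin{lemma}\label{lem phi}
The map $\Phi: H_{\gamma}(\hY) \to H_{\gamma}(\cY)$ is an isomorphism.
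\end{lemma}

\begin{proof}
Take $T = S^{1}$, and let $c$ be the positive generator of $F$. A lift
of $\gamma$ to $\cY$, together with a trivialization of $\cA$, is an
element of $\tilde{\Pi}_{c}$, and isomorphisms are conjugations by
$\tilde{G}$. Thus $H_{\gamma}(\cY)$ is the space of linear forms on
$\mathbb{A}_{c}$ which are invariant under conjugation by $\tilde{G}$.
By (\ref{eq bimod}) and Schur's lemma, it has a basis consisting of the
$\chi_{\rho}$ with $c\rho = \rho$.

For each such $\rho$, let $v_{\rho} \in H_{\gamma}(\hY)$ be supported
on the corresponding lift, with value $1$ on the trivialization
$V_{\rho}$. The $v_{\rho}$ form a basis, and
$\Phi(v_{\rho}) = \nu_{\rho}\chi_{\rho}$.
\end{proof}

\section{Sections over surfaces}

Suppose that $\Sigma$ is a compact connected oriented surface of genus
$g$ with boundary circles $\gamma_{1}, \dots, \gamma_{n}$. Each circle
is oriented as the boundary of the missing disc. Suppose that $\cA$ is
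a flat gerbe on $\cX$, and that $s: \Sigma \to \cX$ is a map.

If $n > 0$, then $H^{2}(\Sigma,\C^{\times}) = 0$, and there is a
trivialization $t$ of $\cA$ along $s$. The \emph{holonomy} of $s$ is
the linear form
\begin{equation*}
\theta_{s}: L_{s\gamma_{1}} \otimes \dots \otimes L_{s\gamma_{n}} \to \C,
\qquad
\theta_{s}(u_{1}, \dots, u_{n}) = \prod_{i} u_{i}(t\vert_{\gamma_{i}}).
\end{equation*}
It is independent of $t$, because the boundary holonomies of a flat
line bundle on $\Sigma$ have product $1$. It is also invariant under
homotopies of $s$.

If $n = 0$, remove a disc with boundary $\gamma$ to obtain a surface
$\Sigma^{\circ}$. The trivialization over the disc is unique up to
isomorphism. Let $1 \in L_{s\gamma}$ be the function with value $1$ on
it, and set $\theta_{s} = \theta_{s\vert\Sigma^{\circ}}(1)$. This number
is the usual holonomy of a flat gerbe on a closed surface.

Suppose that $p: \cX \to \cB$ is a finite fibration and that
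$f: \Sigma \to \cB$ is a map. The groupoid $\Sec(f)$ is finite up to
equivalence. For elements $h_{i} \in H_{f\gamma_{i}}(\cX)$, set
\begin{equation*}
Z^{\cX}_{f}(h_{1}, \dots, h_{n}) = \sum_{s \in \pi_{0}\Sec(f)}
\frac{\theta_{s}\bigl(h_{1}(s\gamma_{1}), \dots, h_{n}(s\gamma_{n})\bigr)}
{|\Aut(s)|}.
\end{equation*}

Write $\hY_{m}$ for the connected components of $\hY$, and $\nu_{m}$
for the value of $\nu$ on $\hY_{m}$. We use the same symbol for an
element of $H_{\gamma}(\hY)$ and for its restriction to a component.

\begin{theorem}\label{thm count}
Suppose that $f: \Sigma \to \cB$ is a map, and that
$v_{i} \in H_{f\gamma_{i}}(\hY)$ for $1 \leq i \leq n$. Then
\begin{equation*}
Z^{\cY}_{f}(\Phi v_{1}, \dots, \Phi v_{n})
= \sum_{m} \nu_{m}^{2-2g}\, Z^{\hY_{m}}_{f}(v_{1}, \dots, v_{n}).
\end{equation*}
\end{theorem}

\begin{proof}
Suppose first that $n > 0$, so that $\Sigma$ has the homotopy type of a
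graph. Its fundamental group has a presentation
\begin{equation*}
F = \langle a_{j}, b_{j}, c_{i} \mid
[a_{1},b_{1}] \cdots [a_{g},b_{g}]\,c_{1} \cdots c_{n} = 1 \rangle,
\end{equation*}
where $c_{i}$ represents $\gamma_{i}$ and $[a,b] = aba^{-1}b^{-1}$.
Choose an action of $\tilde{\Pi}$ on $V$ as in Lemma \ref{lem graph},
and use its restriction for each boundary circle. By linearity and the
proof of Lemma \ref{lem phi}, we can assume that $v_{i} = v_{\rho_{i}}$,
where $c_{i}\rho_{i} = \rho_{i}$. Then
$h_{i} = \Phi v_{i}$ is the form $\nu_{\rho_{i}}\chi_{\rho_{i}}$ on
$\mathbb{A}_{c_{i}}$.

A lift of $f$ to $\hY$ is an index $\rho$ which is fixed by $F$. It
contributes to the right side only if $\rho_{i} = \rho$ for all $i$. In
that case $V_{\rho}$ is a trivialization over $\Sigma$ on which every
$v_{i}$ has value $1$. The right side is therefore $\nu_{\rho}^{2-2g}$
if all $\rho_{i}$ are equal to a single index $\rho$ which is fixed by
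$F$, and it is $0$ otherwise.

A splitting of $\Pi \to F$ is a tuple of elements
$A_{j} \in \Pi_{a_{j}}$, $B_{j} \in \Pi_{b_{j}}$,
$C_{i} \in \Pi_{c_{i}}$ which satisfy the defining relation of $F$. For
an arbitrary tuple in these cosets, and arbitrary lifts, put
\begin{equation*}
\tilde{R} = [\tilde{A}_{1},\tilde{B}_{1}] \cdots
[\tilde{A}_{g},\tilde{B}_{g}]\,\tilde{C}_{1} \cdots \tilde{C}_{n}
\in \tilde{G}.
\end{equation*}
The number $\varepsilon(\tilde{R}^{-1})\prod h_{i}(\tilde{C}_{i})$ is
independent of the lifts, and it is zero unless the tuple is a
splitting $s$. If the tuple is a splitting, choose the lifts so that
$\tilde{R} = 1$. They then define a trivialization of $\cA$ along $s$,
and the number is the value of $\theta_{s}$ on the $h_{i}$. The
conjugacy class of $s$ contains $|G|/|\Aut(s)|$ splittings. Summing
over all tuples gives
\begin{equation*}
Z^{\cY}_{f}(h_{1}, \dots, h_{n})
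= |G|^{-1}\varepsilon(z_{n} \cdots z_{1}\,y_{g} \cdots y_{1}),
\end{equation*}
where $z_{i}$ and $y_{j}$ are the following elements of $\mathbb{A}$:
\begin{equation*}
z_{i} = \sum_{C \in \Pi_{c_{i}}} h_{i}(\tilde{C})\tilde{C}^{-1},
\qquad
y_{j} = \sum_{A \in \Pi_{a_{j}},\ B \in \Pi_{b_{j}}}
\tilde{B}\tilde{A}\tilde{B}^{-1}\tilde{A}^{-1}.
\end{equation*}

The element $z_{i}$ acts on $V$ as $e_{\rho_{i}}$, by
(\ref{eq schur2}). To find the action of $y_{j}$, sum over $B$ by
(\ref{eq schur1}), and observe that $\chi_{\rho}(\tilde{A}) = 0$ unless
$a_{j}\rho = \rho$. Then sum over $A$ by (\ref{eq schur2}). The result
is
\begin{equation*}
\sum_{a_{j}\rho = \rho} \nu_{\rho}^{-2}\,e_{b_{j}\rho}\,e_{\rho}
= \sum_{a_{j}\rho = b_{j}\rho = \rho} \nu_{\rho}^{-2}\,e_{\rho}.
\end{equation*}
The product $z_{n} \cdots y_{1}$ therefore acts as zero unless all
$\rho_{i}$ are equal to one index $\rho$ which is fixed by $F$. In that
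case it acts as $\nu_{\rho}^{-2g}e_{\rho}$, and (\ref{eq eps}) gives
\begin{equation*}
Z^{\cY}_{f}(h_{1}, \dots, h_{n})
= |G|^{-1}\nu_{\rho}^{1-2g}\dim(\rho) = \nu_{\rho}^{2-2g}.
\end{equation*}

Suppose now that $n = 0$, and remove a disc with boundary $\gamma$. For
any finite fibration $\cX \to \cB$, the lifts over the disc form a full
subgroupoid of the lifts over $\gamma$. Let $1 \in H_{f\gamma}(\cX)$ be
equal to $1$ on this subgroupoid and to $0$ elsewhere. Then
$Z^{\cX}_{f} = Z^{\cX}_{f\vert\Sigma^{\circ}}(1)$ by 1). The element $1$
is the form $\varepsilon$ when $\cX = \cY$, so that (\ref{eq eps}) says
that $\Phi(1) = 1$. The claim now follows from the case $n = 1$.
\end{proof}

\section{Twisted stable maps}

Suppose that $\cB$ is as in the Introduction, that $p: \cX \to \cB$ is
a finite fibration, and that $\cA$ is a flat gerbe on $\cX$. The map
$p$ is proper and \'etale, and the coarse space of $\cX$ is finite over
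the coarse space $B$ of $\cB$.

Fix $g$, $n$ and a class $\beta \in H_{2}(B,\mathbb{Z})$. Write
$K(\cX)$ for the stack of $n$-marked twisted stable maps
$f: \cC \to \cX$ of genus $g$ whose class in $B$ is $\beta$. Thus $\cC$
is a balanced twisted curve, $f$ is representable, and the map of
coarse spaces is stable. The marking gerbes are not trivialized. The
stack $K(\cX)$ is a proper Deligne--Mumford stack \cite{AV}, and it has
a virtual class $[K(\cX)]^{\vir}$ \cite{AGV}. There is a morphism
\begin{equation*}
P: K(\cX) \to K(\cB)
\end{equation*}
which replaces $\cC$ by its coarse space relative to $\cB$
\cite[Section 9]{AV}. No component is contracted, and so $P$ does not
change the coarse marked curve.

Suppose that $\cC$ is a twisted curve, and number its nodes and
markings by an index $j$. The $j^{th}$ point has a stabilizer
$\mu_{r_{j}}$, and it has a small neighbourhood which retracts onto
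$B\mu_{r_{j}}$. Remove the neighbourhoods of the markings. Replace the
neighbourhood $[\{xy = 0\}/\mu_{r_{j}}]$ of each node by the annulus
$[\{xy = t_{j}\}/\mu_{r_{j}}]$, where $t_{j} \neq 0$ is small. The
result is a surface $\Sigma$ of genus $g$ with $n$ boundary circles.
Retraction of the local families onto their central fibres defines a
map
\begin{equation*}
\kappa: \Sigma \to \cC,
\end{equation*}
which we call a \emph{smoothing} of $\cC$. Let $\delta_{j}$ be the
boundary circle or the core of the annulus which belongs to the
$j^{th}$ point. The map $\kappa$ takes $\delta_{j}$ to a generator of
$\mu_{r_{j}}$, and it induces a homotopy pushout
\begin{equation}\label{eq pushout}
\vcenter{\xymatrix{
\bigsqcup_{j} \delta_{j} \ar[r] \ar[d] & \Sigma \ar[d]^{\kappa} \\
\bigsqcup_{j} B\mu_{r_{j}} \ar[r] & \cC
}}
\end{equation}

We recall the twisted invariants of \cite{PRY}. A point $(x,\sigma)$ of
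the inertia stack $I\cX$ defines a loop in $\cX$, and the lines which
belong to these loops form a local system $L$ on $I\cX$. The twisted
orbifold cohomology is
\begin{equation*}
H^{\ast}_{orb}(\cX,\cA) = H^{\ast}(I\cX,L),
\end{equation*}
with degrees shifted by twice the age. We regard local systems on
stacks as sheaves on the coarse spaces, by taking invariants under
stabilizers. This does not change cohomology with complex coefficients.
On coarse spaces there are evaluation maps
$\ev_{i}: K(\cX) \to I\cX$, and $\ev_{i}(f)$ is the point whose loop is
$f\kappa\gamma_{i}$.

The holonomies $\theta_{f\kappa}$ are the stalks of a sheaf map
\begin{equation*}
\theta: \ev_{1}^{\ast}L \otimes \dots \otimes \ev_{n}^{\ast}L \to \C
\end{equation*}
on $K(\cX)$. Indeed, they are homotopy invariant, and a small family of
twisted curves retracts onto its central fibre in a way which carries
smoothings to smoothings. Cutting $\Sigma$ along the annuli shows that
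$\theta_{f\kappa}$ is the product of the holonomies of the components
of $\cC$, contracted at the nodes, which is the description used in
\cite{PRY}. For classes $\alpha_{i} \in H^{\ast}_{orb}(\cX,\cA)$, set
\begin{equation*}
\Omega^{\cX}(\alpha_{1}, \dots, \alpha_{n})
= \theta(\ev_{1}^{\ast}\alpha_{1} \cup \dots \cup \ev_{n}^{\ast}\alpha_{n})
\cap [K(\cX)]^{\vir} \in H_{\ast}(K(\cX),\C).
\end{equation*}
The descendant invariants are the integrals over this class of
monomials in the cotangent classes $\psi_{i}$ of the coarse curve. If
$\cA$ is trivial, they are the ordinary Gromov--Witten invariants of
$\cX$.

Suppose that $f: \cC \to \cB$ is a point of $K(\cB)$, and fix a
smoothing $\kappa$. For each tuple $e = (e_{j})$ of positive integers
there is a twisted curve $\cC_{e}$ with the same coarse marked curve as
$\cC$, and with stabilizers $\mu_{r_{j}e_{j}}$. There is a map
$\cC_{e} \to \cC$, given by $x \mapsto x^{e_{j}}$ on each branch at the
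$j^{th}$ point. A choice of $e_{j}^{th}$ roots of the parameters
$t_{j}$ lifts $\kappa$ to a smoothing $\kappa_{e}: \Sigma \to \cC_{e}$.

Write $S_{e}$ for the groupoid of representable lifts
$\cC_{e} \to \cX$ of the composite $\cC_{e} \to \cC \to \cB$. There is
no difference here between continuous and algebraic lifts, since $p$ is
\'etale and $\cC_{e}$ is proper.

\begin{lemma}\label{lem smooth}
Composition with the maps $\kappa_{e}$ defines an equivalence of
groupoids
\begin{equation*}
\bigsqcup_{e} S_{e} \xrightarrow{\simeq} \Sec(f\kappa).
\end{equation*}
\end{lemma}

\begin{proof}
The image of the loop $\delta_{j}$ in $\cB$ is given by a point $b$ and
an element $\sigma \in \Aut(b)$. This element has order $r_{j}$,
because $f$ is representable. A lift over $\delta_{j}$ is a point $x$
of the fibre of $p$ over $b$, together with an element
$\tilde{\sigma} \in \Aut(x)$ which maps to $\sigma$. A lift over
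$B\mu_{r_{j}e_{j}}$ is such a pair for which
$\tilde{\sigma}^{r_{j}e_{j}} = 1$. The morphisms are the same in the
two cases. Restriction from $B\mu_{r_{j}e_{j}}$ to $\delta_{j}$ is
therefore fully faithful.

Apply 1) to the pushout (\ref{eq pushout}) for $\cC_{e}$. It shows that
the lifts over $\cC_{e}$ form the full subgroupoid of $\Sec(f\kappa)$
on which the order of each $\tilde{\sigma}$ divides $r_{j}e_{j}$. A
lift is representable if and only if each of these orders is equal to
$r_{j}e_{j}$. The order of $\tilde{\sigma}$ is always finite and
divisible by $r_{j}$, so that every object of $\Sec(f\kappa)$ satisfies
this condition for exactly one tuple $e$.
\end{proof}

If $E$ is a zero-dimensional Deligne--Mumford stack of finite type and
$u$ is a function on its points, write
\begin{equation*}
\int_{E} u = \sum_{x} \frac{l_{x}}{|\Aut(x)|}\,u(x),
\end{equation*}
where $l_{x}$ is the length of the local ring of an \'etale chart at
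$x$.

\begin{lemma}\label{lem flat}
The morphism $P$ is proper, flat and quasi-finite, and
\begin{equation*}
[K(\cX)]^{\vir} = P^{\ast}[K(\cB)]^{\vir}.
\end{equation*}
For any function $u$ on the fibre $E_{f}$ of $P$ over a point $f$, one
has
\begin{equation}\label{eq fibre}
\int_{E_{f}} u = \sum_{e} \sum_{s \in \pi_{0}S_{e}}
\frac{u(s)}{|\Aut(s)|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\fM$ be the smooth algebraic stack of $n$-marked twisted curves of
genus $g$. Let $\fN$ be the stack of maps $c: \cC' \to \cC$ of twisted
curves which induce an isomorphism of coarse marked curves. There are
source and target maps $\fN \to \fM$.

By Olsson's description \cite{O}, a family of twisted curves is
equivalent to its coarse family, together with the indices of the
markings and, \'etale locally, an $r_{j}^{th}$ root of the line bundle
with section which defines the locus of the $j^{th}$ node. The map $c$
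raises these roots to powers $e_{j}$. It follows that the source map is
\'etale. It also follows that, over a versal base $U$ for $\cC$ with
node parameters $t_{j}$, the target map has the local form
\begin{equation}\label{eq root}
[U_{e}/M_{e}] \to U, \qquad
U_{e} = \{ \tau_{j}^{e_{j}} = t_{j} \}, \qquad
M_{e} = \prod \mu_{e_{j}},
\end{equation}
near the point $\cC_{e} \to \cC$. Only the nodes occur in
(\ref{eq root}). In particular, the target map is flat of relative
dimension zero.

Use the target map to form the pullback $Q = \fN \times_{\fM} K(\cB)$.
The morphism $P$ factors as
\begin{equation*}
K(\cX) \to Q \to K(\cB).
\end{equation*}
The fibre of the first map over a family $(c,f)$ is the groupoid of
representable lifts $f'$ of $fc$ to $\cX$. Such a lift extends uniquely
over any nilpotent thickening of the family, because $p$ is \'etale,
and the extension is again representable. The first map is locally of
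finite presentation, and is therefore \'etale. Thus $P$ is flat of
relative dimension zero. It is proper because both moduli stacks are
proper.

The virtual class of $K(\cX)$ is defined by an obstruction theory
relative to $\fM$ \cite[Section 4.5]{AGV}. We can replace $\fM$ by
$\fN$, since the source map is \'etale. If $q'$ is the projection from
the universal curve, this theory is
$(Rq'_{\ast}f'^{\ast}T_{\cX})^{\vee}$. Its map to the cotangent complex
is adjoint to the canonical map
\begin{equation*}
f'^{\ast}\mathbb{L}_{\cX} \to q'^{\ast}\mathbb{L}_{K(\cX)/\fN}.
\end{equation*}
Since $pf' = fc$ and $p$ is \'etale, this last map is the pullback
along $c$ of the corresponding map for $K(\cB)$. The map $c$ is a
relative coarse space map in characteristic zero, so that
$Rc_{\ast}c^{\ast}$ is the identity on vector bundles. The obstruction
theory of $K(\cX)$ is therefore the pullback under $P$ of that of
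$K(\cB)$. Relative intrinsic normal cones commute with flat base change
and with \'etale maps \cite[Section 7]{BF}, and the formula for the
virtual class follows.

Finally, the fibre of (\ref{eq root}) over $\cC$ is
$[\Spec(D_{e})/M_{e}]$, where
$D_{e} = \C[\tau_{j}]/(\tau_{j}^{e_{j}})$. The part of $E_{f}$ with
indices $e$ is \'etale over this stack. Its pullback to $\Spec(D_{e})$
is $S_{e} \times \Spec(D_{e})$, and this pullback is an $M_{e}$-torsor
over it. The contribution of this part to the integral is thus
\begin{equation*}
\frac{\dim D_{e}}{|M_{e}|} \sum_{s \in \pi_{0}S_{e}}
\frac{u(s)}{|\Aut(s)|}.
\end{equation*}
Both $\dim D_{e}$ and $|M_{e}|$ are equal to the product of the $e_{j}$
over the nodes, and (\ref{eq fibre}) follows.
\end{proof}

The next statement is the standard trace formula for a finite flat map.
We need it for stacks and for cohomology classes of all degrees, and so
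we include the argument.

\begin{lemma}\label{lem trace}
Suppose that $P: K' \to K$ is a flat quasi-finite morphism of proper
Deligne--Mumford stacks. Integration over the fibres defines a map
$\tr: P_{\ast}\C \to \C$ of sheaves on the coarse space of $K$. If $z$
is an algebraic cycle on $K$ and
$u \in H^{\ast}(K',\C) = H^{\ast}(K,P_{\ast}\C)$, then
\begin{equation*}
P_{\ast}(u \cap P^{\ast}z) = \tr(u) \cap z.
\end{equation*}
\end{lemma}

\begin{proof}
Over a small analytic chart $U$ at a point $f$, the stack $K'$ is a
disjoint union of quotients $[U_{x}/\Aut(x)]$, one for each point $x$
of the fibre. The map $U_{x} \to U$ is finite and flat of degree
$l_{x}$. The fibre integral of a locally constant function is therefore
constant on $U$, and $\tr$ is a sheaf map.

For the formula, we can assume by base change that $K$ is reduced and
irreducible of dimension $d$, and that $z = [K]$. Let $\omega$ be the
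topological dualizing complex of its coarse space. The two sides are
induced by two morphisms
\begin{equation*}
P_{\ast}\C \to \omega[-2d].
\end{equation*}
The first is the direct image of the fundamental class of $K'$, and the
second is $\tr$ followed by the fundamental class of $K$. The complex
$\omega[-2d]$ has no cohomology in negative degrees. Its cohomology
sheaf in degree zero is the sheaf of top-dimensional Borel--Moore
classes, and sections of this sheaf are determined by their
restrictions to a dense Zariski open subset. It is enough, then, to
compare the two morphisms over such a subset. Choose one over which the
map of reduced coarse spaces is a covering of manifolds and the lengths
and stabilizer orders are locally constant. There the two morphisms
agree by the definition of the fundamental cycle of $K'$.
\end{proof}

The map $I\cX \to I\cB$ is proper and \'etale, and its fibre over a
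point with loop $\gamma$ is $\Sec(\gamma)$. The direct image of $L$ is
therefore a local system $H(\cX)$ on $I\cB$ with fibres
$H_{\gamma}(\cX)$. The fibres of the map have no higher cohomology with
complex coefficients, so that
\begin{equation}\label{eq leray}
H^{\ast}_{orb}(\cX,\cA) = H^{\ast}(I\cB,H(\cX)).
\end{equation}
This identification respects the age shifts, since $T_{\cX}$ is the
pullback of $T_{\cB}$.

\begin{theorem}\label{thm push}
Suppose that $p: \cX \to \cB$ is a finite fibration and that $\cA$ is a
flat gerbe on $\cX$. Then there is a sheaf map
\begin{equation*}
Z^{\cX}: \ev_{1}^{\ast}H(\cX) \otimes \dots \otimes \ev_{n}^{\ast}H(\cX)
\to \C
\end{equation*}
on $K(\cB)$ whose stalk at $f$ is given by $Z^{\cX}_{f\kappa}$, and
\begin{equation*}
P_{\ast}\Omega^{\cX}(\alpha_{1}, \dots, \alpha_{n})
= Z^{\cX}(\ev_{1}^{\ast}\alpha_{1} \cup \dots \cup \ev_{n}^{\ast}\alpha_{n})
\cap [K(\cB)]^{\vir}.
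\end{equation*}
\end{theorem}

\begin{proof}
The evaluation maps commute with $P$ and the map $I\cX \to I\cB$.
Define $Z^{\cX}$ to be the composite
\begin{equation*}
\bigotimes_{i} \ev_{i}^{\ast}H(\cX)
\to P_{\ast}\Bigl(\bigotimes_{i} \ev_{i}^{\ast}L\Bigr)
\xrightarrow{\theta} P_{\ast}\C \xrightarrow{\tr} \C,
\end{equation*}
where the first map is restriction of sections. In cohomology, the
composite of the first two maps takes the product of the classes
$\ev_{i}^{\ast}\alpha_{i}$ on $K(\cB)$ to the class which is capped
with $[K(\cX)]^{\vir}$ in the definition of $\Omega^{\cX}$. The formula
for $P_{\ast}\Omega^{\cX}$ thus follows from Lemmas \ref{lem flat} and
\ref{lem trace}.

By (\ref{eq fibre}), the stalk of $Z^{\cX}$ at $f$ takes
$h_{1} \otimes \dots \otimes h_{n}$ to
\begin{equation*}
\sum_{e} \sum_{s \in \pi_{0}S_{e}}
\frac{\theta_{s\kappa_{e}}\bigl(h_{1}(s\kappa_{e}\gamma_{1}), \dots,
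h_{n}(s\kappa_{e}\gamma_{n})\bigr)}{|\Aut(s)|}.
\end{equation*}
This sum is $Z^{\cX}_{f\kappa}(h_{1}, \dots, h_{n})$, by Lemma
\ref{lem smooth}.
\end{proof}

The map $f$ has not been deformed at any point in this argument. In
particular, Theorem \ref{thm push} applies on components of $K(\cB)$
which contain no maps from smooth curves.

\section{Gromov--Witten theory of gerbes}

Suppose again that $\cY \to \cB$ is a $G$-gerbe with a flat gerbe
$\cA$, and that $(\hY,\hA)$ is the dual. Lemma \ref{lem phi} gives an
isomorphism $H(\hY) \cong H(\cY)$ of local systems on $I\cB$. In view
of (\ref{eq leray}), it induces an isomorphism of graded vector spaces
\begin{equation*}
\Phi: \bigoplus_{m} H^{\ast}_{orb}(\hY_{m},\hA)
= H^{\ast}_{orb}(\hY,\hA)
\xrightarrow{\cong} H^{\ast}_{orb}(\cY,\cA).
\end{equation*}
Write $P: K(\cY) \to K(\cB)$ and $P_{m}: K(\hY_{m}) \to K(\cB)$ for the
maps of Section 3.

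\begin{theorem}\label{thm dual}
Suppose that $\cB$ is a connected smooth proper Deligne--Mumford stack
over $\C$ with a projective coarse moduli space. Suppose that $G$ is a
finite group, that $\cY \to \cB$ is a $G$-gerbe with arbitrary band,
and that $\cA$ is a flat gerbe on $\cY$. Then, for all $g$, $n$,
$\beta$ and all classes $\alpha_{i} \in H^{\ast}_{orb}(\hY,\hA)$, there
is an equality
\begin{equation*}
P_{\ast}\Omega^{\cY}(\Phi\alpha_{1}, \dots, \Phi\alpha_{n})
= \sum_{m} \nu_{m}^{2-2g}\,
P_{m\ast}\Omega^{\hY_{m}}(\alpha_{1}, \dots, \alpha_{n})
\end{equation*}
in $H_{\ast}(K(\cB),\C)$.
\end{theorem}

\begin{proof}
The maps $\cY \to \cB$ and $\hY_{m} \to \cB$ are finite fibrations. By
Theorem \ref{thm push}, it is enough to show that the sheaf maps
\begin{equation*}
Z^{\cY} \circ \Phi^{\otimes n}, \quad
\sum_{m} \nu_{m}^{2-2g}Z^{\hY_{m}}:
\ \bigotimes_{i} \ev_{i}^{\ast}H(\hY) \to \C
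\end{equation*}
coincide. They have the same stalk at each point $f$ of $K(\cB)$, by
Theorem \ref{thm count} applied to the map $f\kappa: \Sigma \to \cB$.
\end{proof}

The genus $g$ descendant potential of $(\cX,\cA)$ is the formal series
\begin{equation*}
F_{g}^{\cX,\cA}(\mathbf{t}) = \sum_{n,\beta} \frac{Q^{\beta}}{n!}
\sum_{l_{1}, \dots, l_{n}}
\int_{\Omega^{\cX}(t_{l_{1}}, \dots, t_{l_{n}})}
\psi_{1}^{l_{1}} \cdots \psi_{n}^{l_{n}},
\end{equation*}
where $\mathbf{t} = (t_{0},t_{1},\dots)$ is a sequence of variables in
$H^{\ast}_{orb}(\cX,\cA)$. The Novikov variables record classes in the
coarse space of $\cB$. If $\cX = \hY$, write $\mathbf{t}_{m}$ for the
restriction of $\mathbf{t}$ to $\hY_{m}$.

\begin{corollary}\label{cor pot}
Under the hypotheses of Theorem \ref{thm dual}, one has
\begin{equation*}
F_{g}^{\cY,\cA}(\Phi\mathbf{t})
= \sum_{m} \nu_{m}^{2-2g}F_{g}^{\hY_{m},\hA}(\mathbf{t}_{m})
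\end{equation*}
for all $g \geq 0$. In particular, the decomposition formula
(\ref{eq main}) holds for every $G$-gerbe over $\cB$.
\end{corollary}

\begin{proof}
The classes $\psi_{i}$ are pulled back from $K(\cB)$, since the maps
$P$ and $P_{m}$ preserve the coarse marked curve. Integrate monomials
in these classes over the two sides of Theorem \ref{thm dual}.
\end{proof}

\begin{corollary}\label{cor ring}
The map $\Phi$ identifies the big quantum cohomology algebra of
$(\cY,\cA)$ with the product of the big quantum cohomology algebras of
the pairs $(\hY_{m},\hA)$.
\end{corollary}

\begin{proof}
The orbifold Poincar\'e pairing of $(\cX,\cA)$ is the integral over
$I\cX$ of a cup product, in which the lines belonging to a loop and to
its inverse are paired by the holonomy of an annulus. Integrate first
along the fibres of $I\cX \to I\cB$. The fibre integral is
$Z^{\cX}_{f}$ for the corresponding annulus $f$ in $\cB$. Theorem
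\ref{thm count}, with $g = 0$ and $n = 2$, shows that $\Phi$ takes the
summands to mutually orthogonal subspaces and multiplies the pairing on
the $m^{th}$ summand by $\nu_{m}^{2}$.

Corollary \ref{cor pot} shows that the third derivatives of the genus
zero potential decompose in the same way, with the same factors. The
quantum product is obtained from these derivatives by raising one
index with the pairing, and so the factors cancel.
\end{proof}

Say that a smooth Deligne--Mumford stack is an \emph{effective
orbifold} if its generic stabilizers are trivial.

\begin{corollary}\label{cor eff}
Suppose that $\cY$ is a connected smooth proper Deligne--Mumford stack
over $\C$ with a projective coarse moduli space, and that $\cA$ is a
flat gerbe on $\cY$. Then the potentials and the quantum cohomology of
$(\cY,\cA)$ decompose as in Corollaries \ref{cor pot} and
\ref{cor ring}, with each $\hY_{m}$ an effective orbifold.
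\end{corollary}

\begin{proof}
The stack $\cY$ is a $G$-gerbe over an effective orbifold $\cB$ with
the same coarse space, where $G$ is the generic stabilizer \cite{BN}.
The maps $\hY_{m} \to \cB$ are representable and \'etale, and so each
$\hY_{m}$ is effective.
\end{proof}

\begin{example}
Suppose that $\tilde{X} \to X$ is a connected \'etale Galois cover of
smooth projective varieties with group $S_{3}$. The group
$GL_{2}(\mathbb{F}_{3})$ is a semidirect product $Q_{8} \rtimes S_{3}$,
where $Q_{8}$ is the quaternion group, and it acts on $\tilde{X}$
through $S_{3}$. The stack
\begin{equation*}
\cY = [\tilde{X}/GL_{2}(\mathbb{F}_{3})]
\end{equation*}
is a $Q_{8}$-gerbe on $X$ whose band is the given cover. Let $\cA$ be
trivial.

The group $S_{3}$ fixes the trivial and the two-dimensional
representations of $Q_{8}$, and it permutes the three remaining
characters transitively. Thus $\hY$ is the union of two copies of $X$
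and the triple cover $X' = \tilde{X}/S_{2}$. Each representation
extends to its stabilizer in $GL_{2}(\mathbb{F}_{3})$, so that $\hA$ is
trivial. Corollary \ref{cor pot} says that
\begin{equation*}
F_{g}^{\cY}(\Phi\mathbf{t})
= 8^{2g-2}F_{g}^{X}(\mathbf{t}_{1})
+ 8^{2g-2}F_{g}^{X'}(\mathbf{t}_{2})
+ 4^{2g-2}F_{g}^{X}(\mathbf{t}_{3}).
\end{equation*}
A term such as the middle one, which counts curves in a non-trivial
cover of the base, cannot occur for a gerbe with trivial band.
\end{example}

\end{document}
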